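\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\CCTL}{\mathsf{CCTL}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\U}{\,\mathsf{U}}
\newcommand{\EX}{\mathsf{EX}\,}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\nb}{\sharp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DDP}{\Delta_2^{\mathsf p}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\ACK}{\mathsf{ACKERMANN}}
\newcommand{\ap}[1]{\mathsf{#1}}

\title{Counting CTL with subtraction: \\ a classification of model checking}
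\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting $\CTL$, due to Laroussinie, Meyer and Petonnet, attaches to until modalities linear constraints on the number of states that satisfy given formulas. When each modality carries one comparison with integer coefficients, model checking was known to be $\DDP$-hard and in $\mathsf{EXPTIME}$. We show that it is $\DDP$-complete. We then determine the complexity for every finite set of Boolean connectives and every set of comparison relations allowed in constraints. The problem is always undecidable or complete for one of $\PT$, $\DDP$, $\PSPACE$, $\EXPSPACE$ and $\ACK$. In particular, conjunctions and disjunctions of comparisons with subtraction are both decidable. Finally, with integer coefficients, two comparisons per modality give a $\PSPACE$-complete problem and three an undecidable one.
\end{abstract}

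\maketitle

\section{Introduction}

The temporal logic $\CTL$ can be model checked in polynomial time, but it is poorly suited to quantitative requirements. Counting $\CTL$~\cite{LMP13} addresses this by constraining how often given formulas hold along a run. For instance,
\[
\AF_{3\cdot\nb\ap{send}-5\cdot\nb\ap{receive}=0}\ \ap{sync}
\]
requires every run to reach a synchronisation point at which the messages sent and received so far are in the ratio $5:3$.

The main result of Laroussinie, Meyer and Petonnet~\cite{LMP13} classifies model checking according to the use of coefficients, subtraction and Boolean combinations in constraints. Without subtraction, the problem is $\PT$-complete or $\DDP$-complete, where $\DDP=\PT^{\NP}$. With subtraction, it is $\PT$-complete for a single comparison with coefficients $\pm1$, and undecidable for Boolean combinations. The remaining logic $\CCTL_\pm$, which has a single comparison with arbitrary integer coefficients, is shown there to be $\DDP$-hard and is placed in $\mathsf{EXPTIME}$. Its exact complexity is left open.

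We prove that model checking $\CCTL_\pm$ is $\DDP$-complete. We then chart the whole range between one comparison and arbitrary Boolean combinations. Theorem~\ref{thm:main} gives the exact complexity for every choice of connectives and comparison relations, with and without subtraction. With subtraction, conjunctions of inequalities give a $\PSPACE$-complete problem, disjunctions of inequalities an $\EXPSPACE$-complete one, and disjunctions of equalities an $\ACK$-complete one. Theorem~\ref{thm:atoms} shows that, as a function of the number of comparisons in a constraint, undecidability begins exactly at three. The undecidability proof of~\cite{LMP13} uses seven.

Several earlier works are related to ours. Boker et al.~\cite{BCHK14} showed that Boolean constraints on accumulated sums are decidable under $\mathsf{EF}$ and undecidable under $\mathsf{EG}$. Decidability has also been obtained by restricting the monitored path fragments~\cite{BKKW14}, the structures~\cite{DHL17}, or the weights and bounds~\cite{JKL19}. Fragments of $\CTL$ defined by sets of operators are studied in~\cite{KMM15}. Our algorithm for equalities ends with a call to the algorithm of Almagor et al.~\cite{ACP20} for one-counter systems with disequality tests. Our $\EXPSPACE$ bounds for conjunctions follow the methods of Rackoff~\cite{Rac78} and Lipton~\cite{Lip76}, and are close to termination analyses of faulty machines~\cite{BMO08,Ham19}. Theorem~\ref{thm:atoms} is related to the $\PSPACE$ bounds for two-dimensional vector addition systems~\cite{BFG15,LS20}, but our counters may change sign.

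Section~\ref{sec:def} defines the logics and states the results. Section~\ref{sec:term} turns the universal modality into a termination problem. Section~\ref{sec:mc} proves the classification, and Section~\ref{sec:atoms} treats constraints with few comparisons.

\section{Definitions}\label{sec:def}

\subsection{Counting CTL}

A Kripke structure is a finite directed graph whose states are labelled by sets of atomic propositions, and in which every state has a successor. Our logics have three parameters:
\begin{itemize}
\item a set $K$ of coefficients, which is one of $\{1\}$, $\N$, $\{\pm1\}$, $\Z$;
\item a nonempty set $O\subseteq\{<,\le,=,\ne,\ge,>\}$ of relations;
\item a finite set $\Gamma$ of Boolean functions.
\end{itemize}
We call $<,\le,\ge,>$ the \emph{order} relations.

\begin{defi}
The formulas of $\CCTL(K,O,\Gamma)$ are given by
\[
\varphi,\psi::=P\mid\varphi\wedge\psi\mid\neg\varphi\mid\EX\varphi\mid\Ex\varphi\U_C\,\psi\mid\All\varphi\U_C\,\psi .
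\]
A \emph{constraint} $C$ is built with the connectives of $\Gamma$ from \emph{atoms} $\sum_j\alpha_j\cdot\nb\varphi_j\sim k$, where the $\varphi_j$ are formulas, $\alpha_j\in K$, $k\in\Z$ and ${\sim}\in O$.
\end{defi}

A sum may repeat summands. It may also be empty, so the constants $\top$ and $\bot$ are always available. Numbers are written in binary, and formulas are written as trees. We make $\EX$ primitive so that every logic contains $\CTL$.

On a finite sequence of states, $\nb\varphi$ is the number of positions satisfying $\varphi$. An infinite path $q_0q_1\cdots$ satisfies $\varphi\U_C\,\psi$ if, for some $i\ge0$, the state $q_i$ satisfies $\psi$, the states $q_0,\dots,q_{i-1}$ satisfy $\varphi$, and the sequence $q_0\cdots q_{i-1}$ satisfies $C$. The quantifiers $\Ex$ and $\All$ have their usual meaning, and $\AF_C\,\psi$ stands for $\All\top\U_C\,\psi$. The eight basic logics of~\cite{LMP13} are those where $O$ contains all relations but $\ne$, and $\Gamma$ is $\emptyset$ or $\{\wedge,\neg\}$. Among them, $\CCTL_\pm$ has $K=\Z$ and $\Gamma=\emptyset$.

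By Post's theorem~\cite{Pos41}, $\Gamma$ and the two constants generate the same Boolean functions as the constants and exactly one of
\[
\emptyset,\quad\{\neg\},\quad\{\wedge\},\quad\{\vee\},\quad\{\wedge,\vee\},\quad\{\oplus\},\quad\{\wedge,\neg\}.
\]
We call this set the \emph{type} of $\Gamma$.

\begin{thm}\label{thm:main}
For $K\in\{\{\pm1\},\Z\}$, the complexity of model checking $\CCTL(K,O,\Gamma)$ is as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Type of $\Gamma$ & Condition & Complexity\\
\midrule
$\emptyset$ or $\{\neg\}$ & $K=\{\pm1\}$, or only order relations & $\PT$-complete\\
 & otherwise & $\DDP$-complete\\
\midrule
$\{\wedge\}$ & $O=\{=\}$ & $\DDP$-complete\\
 & $O$ contains $\ne$ & $\EXPSPACE$-complete\\
 & otherwise & $\PSPACE$-complete\\
\midrule
$\{\vee\}$ & $O=\{\ne\}$ & $\DDP$-complete\\
 & $O$ contains $=$ & $\ACK$-complete\\
 & otherwise & $\EXPSPACE$-complete\\
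\midrule
$\{\wedge,\vee\}$ & $O=\{\ne\}$ & $\EXPSPACE$-complete\\
 & $O=\{=\}$ & $\ACK$-complete\\
 & otherwise & undecidable\\
\midrule
$\{\oplus\}$ or $\{\wedge,\neg\}$ & none & undecidable\\
\bottomrule
\end{tabular}
\end{center}
For $K\in\{\{1\},\N\}$, the problem is $\PT$-complete if the type is $\emptyset$ or $\{\neg\}$ and, in addition, $K=\{1\}$ or $O$ contains only order relations. Otherwise it is $\DDP$-complete.
\end{thm}

\begin{thm}\label{thm:atoms}
Allow integer coefficients, all relations and all connectives, but at most $m$ distinct atoms in each constraint. Model checking is $\DDP$-complete for $m=1$, $\PSPACE$-complete for $m=2$, and undecidable for $m\ge3$.
\end{thm}

Here $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$ and $A(x)=F_x(x)$. The class $\ACK$ consists of the problems decidable in time $A(p(n))$ for some primitive recursive $p$. Hardness for this class refers to primitive recursive reductions~\cite{Sch16}.

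\subsection{Known results}

A vector addition system with states (VASS) is a finite graph with edges labelled in $\Z^d$. Its runs add up the labels and must stay in $\N^d$. Besides the results of~\cite{LMP13} recalled above, we use the following.

\begin{enumerate}
\item[(R1)] Deciding whether a VASS has an infinite run from a given configuration is in $\EXPSPACE$~\cite{Rac78}. It is $\EXPSPACE$-hard already for unary labels~\cite{Lip76,Esp98}. For $d=1$ and binary labels it is in $\PT$~\cite{BFL08}.
\item[(R2)] Given a VASS with $d=1$, an initial configuration and a finite list of forbidden configurations, all in binary, one can decide in polynomial time whether the runs avoiding the list reach infinitely many configurations~\cite{ACP20} (see also~\cite[Section~4]{CLSW24}).
\item[(R3)] VASS reachability is $\ACK$-hard~\cite{CO21,Ler21}. For some primitive recursive $p$, every positive instance of size $m$ has a witnessing run of length at most $A(p(m))$~\cite{LS19} (see also~\cite[Lemma~6.2]{FYZ24}).
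\item[(R4)] Call a sequence $y_0,y_1,\dots$ in $\N^e$ \emph{bad} if $y_i\le y_j$ holds for no $i<j$. For some primitive recursive $p$, a bad sequence with $\|y_k\|_\infty\le m(k+1)$ for all $k$ has length at most $A(p(e+m))$~\cite{FFSS11}.
\item[(R5)] Given a VASS with $d=1$ and a bound $b$, in binary, it is $\PSPACE$-hard to decide whether $(q_0,0)$ reaches $(q_f,0)$ with the counter staying in $[0,b]$~\cite{FJ15}.
\end{enumerate}

\section{From modalities to termination}\label{sec:term}

Model checking proceeds bottom-up, so an upper bound only requires evaluating one modality when its strict subformulas are known. The existential modality is handled by a standard argument (see e.g.~\cite{HH14}). The \emph{effect} of a walk is the sum of its labels.

\begin{lem}\label{lem:exists}
Given a graph labelled in $\Z^d$, vertices $p,q$ and a system of linear inequalities, one can decide in $\NP$ whether some nonempty walk from $p$ to $q$ has an effect satisfying the system. If so, some such walk has at most exponential length. The modality $\Ex\varphi\U_C\,\psi$ can be evaluated in $\NP$, and in $\PT$ if $C$ is one order atom.
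\end{lem}

\begin{proof}
Guess the set of edges used, which must be connected and touch $p$. By Euler's theorem, the walks with this support correspond to the positive integer solutions of the flow equations. We obtain an integer program, which has a solution of polynomial bit size if it has any. For the modality, also guess for each atom whether its sum is below, equal to or above its constant. One order atom requires only shortest paths with detection of negative cycles.
\end{proof}

\begin{defi}
A \emph{system} consists of a finite graph labelled in $\Z^d$ in which every vertex has an outgoing edge, a set of \emph{test vertices}, a Boolean combination $C$ of atoms $x_i\sim k$, and an initial configuration. A \emph{configuration} is a pair $(v,x)$ of a vertex and a vector in $\Z^d$. The vector $x$ is \emph{safe} if it violates $C$. The configuration is \emph{forbidden} if $v$ is a test vertex and $x$ is not safe.

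A \emph{run} starts in the initial configuration, follows edges adding their labels, and contains no forbidden configuration. The system \emph{terminates} if it has no infinite run.
\end{defi}

\begin{lem}\label{lem:transl}
Evaluating $\All\varphi\U_C\,\psi$ in a state reduces in polynomial time to termination of a system whose constraint has the same Boolean structure and relations as $C$, with one counter per atom. If $K\subseteq\{\pm1\}$, its labels are polynomially bounded.

Conversely, termination reduces to model checking a formula $\AF_C\,\ap{test}$ with the same structure and relations, whose atoms count only propositions. The coefficients are in $\Z$, and can be taken in $\{\pm1\}$ if the labels are given in unary.
\end{lem}

\begin{proof}
For a state $q$, let $w(q)_i$ be the sum of the coefficients, in the $i$-th atom, of the formulas true in $q$. If $q\models\varphi$, label its outgoing edges by $w(q)$. Otherwise replace them by one edge to a new vertex with a loop. The test vertices are the states satisfying $\psi$, and the counters start at zero. A path of the structure satisfies $\varphi\U_C\,\psi$ exactly when the corresponding walk meets a forbidden configuration.

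Conversely, subdivide each edge $e$ by a state labelled $P_e$, and label the test vertices by $\ap{test}$. Counter $i$ equals its initial value plus $\sum_e w(e)_i\cdot\nb P_e$, where $w(e)$ is the label of $e$. Unary coefficients can be written by repeating summands.
\end{proof}

With signed coefficients, all order relations are interchangeable by negating and shifting counters. In upper bounds we therefore assume that each atom has its own counter and reads $x_i<0$, $x_i=0$ or $x_i\ne0$.

We write $n$ for the number of vertices and $W\ge1$ for a bound on the absolute values of the entries of the labels and of the initial vector. We put $B=(n+1)W$. Positions in a run are numbered from $0$, and $(v(t),x(t))$ is the configuration at position $t$. We call $t$ a \emph{test position} if $v(t)$ is a test vertex. Three observations will be used repeatedly.
\begin{itemize}
\item In a terminating system, no run repeats a configuration.
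\item In a terminating system, any $n+1$ consecutive positions of a run include a test position. Otherwise they contain a closed walk without tests, which can be repeated forever.
\item Suppose that all runs of the terminating systems in some class have fewer than $L$ positions. Then termination is decided by searching for a run with $L$ positions, in space polynomial in the input size and $\log L$.
\end{itemize}

\begin{lem}\label{lem:escape}
Suppose that every vector with $x_i>0$ is safe, and that a run satisfies $x_i(u)>B$. Then there are $s<t\le u$ such that $v(s)=v(t)$, $x_i(s)<x_i(t)$, and $x_i>0$ on $[s,t]$. Repeating the walk from $s$ to $t$ gives an infinite run. The same holds with signs reversed.
\end{lem}

\begin{proof}
Let $u_0<u$ be the last position before $u$ with $x_i\le W$. For $1\le j\le n+1$, consider the first position after $u_0$ where $x_i>jW$. There $x_i\le(j+1)W$, so these $n+1$ positions are distinct and carry increasing values. Two of them have the same vertex.
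\end{proof}

\section{Model checking}\label{sec:mc}

In upper bounds we use that a constraint of type $\emptyset$ or $\{\neg\}$ is equivalent to a constant or to one atom, possibly with the complementary relation. A non-constant constraint of type $\{\wedge\}$ or $\{\vee\}$ is equivalent to a conjunction or disjunction of some of its atoms. These forms are computable in polynomial time. Constraints of type $\{\wedge,\vee\}$ are monotone in their atoms.

In lower bounds we use the connectives of the type. Each is expressed by a fixed $\Gamma$-formula, and balanced trees keep long conjunctions, disjunctions and parities of polynomial size.

\subsection{Polynomial-time model checking}

\begin{lem}\label{lem:vass}
For $C=\bigvee_i x_i<0$, termination is in $\EXPSPACE$, and in $\PT$ if $d=1$.
\end{lem}

\begin{proof}
Build a VASS that stores $x_i+B$ in counter $i$. On entering a test vertex, it subtracts $B$ from all counters and adds it back. From each vertex lying on a closed walk without tests, it may move to a sink with a zero loop. An infinite run of this VASS gives one of the system.

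Conversely, take an infinite run of the system, and cut it at its first vertex on a closed walk without tests, if there is one. Each remaining position is at most $n$ steps after position $0$ or a test position. So all counters stay at least $-B$, and the VASS has an infinite run. Apply (R1).
\end{proof}

\begin{lem}\label{lem:diseq}
For $C=\bigvee_i x_i\ne0$, termination is in $\mathsf{coNP}$. It is in $\PT$ if $d=1$ and the labels are polynomially bounded.
\end{lem}

\begin{proof}
Only the zero vector is safe, so a run of a terminating system visits each test vertex at most once. It therefore has fewer than $(n+1)^2$ positions. A run with $(n+1)^2$ positions can be guessed. In the special case, only polynomially many configurations are within this distance of the initial one.
\end{proof}

Equalities are the case left open in~\cite{LMP13}. We start with one counter and $C=(x=0)$. Call a strongly connected component \emph{mixed} if it has a simple cycle of effect $\ge0$ and one of effect $\le0$, possibly the same. Let $U$ be the set of vertices from which a mixed component is reachable in the graph. It is computable in polynomial time. Let $R(v)$ be the set of values $x$ such that $(v,x)$ occurs on a run.

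\begin{lem}\label{lem:mixed}
If the system terminates, then $|R(v)|\le8n^2+n$ for all $v\in U$.
\end{lem}

\begin{proof}
All sets $R(v)$ are finite, by K\H{o}nig's lemma. Say that a walk from $p$ is \emph{blocked} at $x\in R(p)$ if following it from $(p,x)$ meets a forbidden configuration. A walk of length $\ell$ is blocked at no more than $\ell$ values. A nonempty closed walk of effect zero is blocked at every value of $R(p)$, since the system terminates.

Put $\ell=2n$. In a mixed component, join the two cycles by a closed walk of length at most $\ell$. Its effect is $\ge0$ or $\le0$. So some vertex $p$ of the component carries nonempty closed walks $\sigma,\tau$ of length at most $\ell$ with effects $a\ge0$ and $-b\le0$. We claim that $|R(p)|\le2\ell^2$. This is clear if $ab=0$, so let $a,b>0$ and suppose $|R(p)|>\ell^2$.

Iterating $\sigma$ from any value of $R(p)$ leads to a value where it is blocked. Hence $R(p)$ is a union of at most $\ell$ finite arithmetic progressions of difference $a$. One of them has $\ell+1$ consecutive terms. By the same argument for $\tau$, the set $R(p)$ meets at most $\ell$ classes modulo $b$. Two of those terms are thus congruent modulo $b$, which gives $b/g\le\ell$ for $g=\gcd(a,b)$. Symmetrically $a/g\le\ell$. The closed walk $\sigma^{b/g}\tau^{a/g}$ has effect zero and length at most $2\ell^2$, proving the claim.

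Finally, each $v\in U$ has a path of length less than $n$ to such a vertex $p$. It maps all but at most $n$ values of $R(v)$ injectively into $R(p)$.
\end{proof}

\begin{prop}\label{prop:point}
For $C=\bigwedge_i x_i=0$, termination is in $\PT$, for unbounded $d$ and binary labels.
\end{prop}

\begin{proof}
Let first $d=1$. The set $U$ is closed under predecessors, so we can explore the reachable configurations with vertex in $U$ on their own. If we find more than $n(8n^2+n)$ of them, or a cycle among them, the system does not terminate.

Otherwise no run repeats a configuration, because a closed walk of effect zero lies in a mixed component. An infinite run must then leave $[-B,B]$. Apply Lemma~\ref{lem:escape} to the first position where it does. We get a run that tends to $+\infty$ and stays at least $-(B+W)$, or one that tends to $-\infty$ and stays at most $B+W$. So the system fails to terminate if and only if one of these two restrictions reaches infinitely many configurations. After a shift and possibly a change of sign, each is an instance of (R2).

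For general $d$, put $M=2(B+W)+1$ and
\[
h_i(x)=M^dx_i+\sum_{j\ne i}M^{j-1}x_j\qquad(1\le i\le d).
\]
If $\|x\|_\infty<M$, then $h_i(x)=0$ only for $x=0$, and $h_i(x)$ has the sign of $x_i$ whenever $x_i\ne0$. Let $G_i$ be the one-counter system obtained by applying $h_i$ to the labels and the initial vector. We show that the system terminates if and only if every $G_i$ does.

A run of $G_i$ lifts to a run of the system, as $x=0$ implies $h_i(x)=0$. Conversely, take an infinite run of the system. If it stays in $[-B,B]^d$, it maps to a run of every $G_i$. Otherwise let $u$ be the first position outside, with, say, $x_i(u)>B$. Take $s<t\le u$ from Lemma~\ref{lem:escape}. The vectors up to position $t$, and the difference $x(t)-x(s)$, have norm less than $M$. So the prefix up to $t$ maps to a run of $G_i$. Moreover $h_i$ is positive on $[s,t]$ and on $x(t)-x(s)$. Repeating the walk from $s$ to $t$ gives an infinite run of $G_i$.
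\end{proof}

\begin{cor}\label{cor:low}
The upper bounds $\PT$ and $\DDP$ in Theorem~\ref{thm:main} hold. In particular, model checking $\CCTL_\pm$ is in $\DDP$.
\end{cor}

\begin{proof}
For one order atom, use Lemmas~\ref{lem:exists} and~\ref{lem:vass}. For one atom $=$ or $\ne$ with unit coefficients, the universal modality is in $\PT$ by Proposition~\ref{prop:point} and Lemma~\ref{lem:diseq}. The existential one is in $\PT$ for $=$ by~\cite[Section~4.1]{LMP13}, and for $\ne$ it is the disjunction of the cases $<$ and $>$.

For conjunctions of equalities and disjunctions of disequalities, including single atoms, each modality is in $\NP$ or $\mathsf{coNP}$ by Lemmas~\ref{lem:exists} and~\ref{lem:diseq} and Proposition~\ref{prop:point}. For $K\subseteq\N$, replace known subformulas by propositions and rewrite the constraint over $\{\wedge,\neg\}$ with polynomial blow-up~\cite{Spi71}. The $\DDP$ bound of~\cite[Section~4.2]{LMP13} then applies.
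\end{proof}

\subsection{Hardness for $\DDP$}

The cases of full Boolean combinations and of $K=\N$ with all relations are in~\cite{LMP13}. We need a refinement of their reduction.

\begin{prop}\label{prop:ddp}
Model checking is $\DDP$-hard for $K=\{1\}$, any $O$, and any type other than $\emptyset$ and $\{\neg\}$. It is also $\DDP$-hard for $K=\N$, $\Gamma=\emptyset$, and $O=\{=\}$ or $O=\{\ne\}$.
\end{prop}

\begin{proof}
In the $\DDP$-complete problem SNSAT~\cite{LMS01}, Boolean values $z_1,\dots,z_p$ are defined in turn. The value $z_i$ says whether a given 3-CNF formula, which may mention $z_1,\dots,z_{i-1}$, is satisfiable. One asks for $z_p$.

By inserting after each $z_j$ a value defined as its negation, we may assume that earlier values occur only negatively. Replace $\neg z_j$ by a variable $y_j$. Call an assignment \emph{admissible} if it makes $y_j$ false whenever $z_j$ is true. Next replace each clause $a\vee b\vee c$ by the triples $(\neg a,r_1,r_2)$, $(b,r_2,r_3)$, $(\neg c,r_3,r_4)$ with fresh variables, and require exactly one true literal in each triple. This is the standard reduction to one-in-three satisfiability. Now $z_i$ is true if and only if a list $L_i$ of triples has an admissible solution. By repeating triples, we give all lists the same length $m$.

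For each $i$, the Kripke structure has a component
\[
\ap{root}_i\to\ap{start}_i\to(\text{one diamond for each variable of }L_i)\to\ap{last}_i\to\ap{end}_i\to\ap{sink}.
\]
The sink has a loop, and the states $\ap{root}_i$, $\ap{last}_i$, $\ap{end}_i$ carry the propositions $\ap{root}$, $\ap{last}$, $\ap{end}$. The two sides of a diamond are the two literals of its variable. A literal is labelled $P_c$ if it belongs to the $c$-th triple, and $N_c$ if its complement does. The literal $y_j$ has an additional edge to $\ap{root}_j$.

We define formulas $\Psi_k$ such that, for $i\le k$, the state $\ap{start}_i$ satisfies $\Psi_k$ exactly when $z_i$ is true. Put $\Psi_0=\bot$ and
\[
\ap{bad}_k=\ap{root}\vee\EX(\ap{root}\wedge\EX\Psi_{k-1}).
\]
By induction, a path from $\ap{start}_i$ with $i\le k$ avoids $\ap{bad}_k$ exactly when it stays in its component and chooses an admissible assignment. Otherwise it meets $\ap{bad}_k$ before any state labelled $\ap{last}$.

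After the diamonds we have $\nb P_c+\nb N_c=3$. So $\nb P_c=1$ can be written as $\nb P_c\le1\wedge\nb N_c\le2$, as $\nb P_c\ge1\wedge\nb N_c\ge2$, similarly with strict relations, or as $\bigwedge_{a\in\{0,2,3\}}\nb P_c\ne a$. For each relation $\sim$, a conjunction $D$ of $\sim$-atoms with unit coefficients thus says that the assignment is a solution. So does the single equation $\sum_{c=1}^m4^c\nb P_c=\sum_{c=1}^m4^c$.

\emph{Types with $\wedge$, and one equality.} Take $\Psi_k=\Ex\neg\ap{bad}_k\U_D\,\ap{end}$, with $D$ the conjunction or the equation.

\emph{Type $\{\vee\}$, and one disequality.} Take
\begin{equation}\label{eq:univ}
\Psi_k=\neg\AF_{\neg D'}(\ap{bad}_k\vee\ap{end}).
\end{equation}
It says that, on some path, $D'$ holds on reaching each state that satisfies $\ap{bad}_k\vee\ap{end}$. If ${\sim}\in\{=,\ne,\ge,>\}$, let $D'$ be $D$ together with a $\sim$-atom that is false for $\nb\ap{last}=0$ and true for $\nb\ap{last}=1$. For the single equation, add $\nb\ap{last}$ on the left and $1$ on the right. In both cases $D'$ fails at the first state satisfying $\ap{bad}_k$, as required.

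If ${\sim}\in\{\le,<\}$, add to $D$ the atom $\nb\ap{bad}_k\le0$ or $\nb\ap{bad}_k<1$, and take $\Psi_k=\neg\AF_{\neg D'}\,\ap{end}$ instead. This is correct because every path reaches exactly one state labelled $\ap{end}$. In all cases $\neg D'$ is a disjunction of atoms with the relation complementary to $\sim$. In type $\{\vee\}$, substituting constants in a function of $\Gamma$ gives $\vee$ without duplicating arguments.

\emph{Type $\{\oplus\}$.} An equality is the negation of a disequality, and also the parity of two order atoms, so equalities are available. Replace $\ap{end}_i$ by a path of $m$ blocks. Block $c$ consists of three states labelled $P_c$, one labelled $\ap{end}$, and two more labelled $P_c$. Use~\eqref{eq:univ} with $D'=\bigoplus_c(\nb P_c=4)$. At the first state satisfying $\ap{bad}_k$, all counts are at most $3$ and $D'$ fails. At the $c$-th state labelled $\ap{end}$, earlier counts are at least $5$ and later ones at most $3$. So $D'$ holds there exactly when the $c$-th triple has one true literal.

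In each case $\Psi_{k-1}$ occurs once in $\Psi_k$, so $\Psi_p$ has polynomial size.
\end{proof}

\subsection{Conjunctions}

\begin{prop}\label{prop:conj}
Suppose that $\neg C$ has the form $\bigvee_{i\in I}x_i\ge0\ \vee\ D$, where $D$ is a monotone function of the equalities $x_j=0$ with $j\notin I$. Then termination is in $\EXPSPACE$. If $D=\bot$, it is in $\PSPACE$.
\end{prop}

\begin{proof}
Fix a run of a terminating system. By Lemma~\ref{lem:escape}, we have $x_i\le B$ on all runs for $i\in I$. At each test position we declare some counters \emph{used}: one counter $i\in I$ with $x_i\ge0$ if there is one, and otherwise all $j\notin I$ with $x_j=0$. A used counter has its value in $[0,B]$, and any vector with the same values on the used counters is safe. Consequently:
\begin{itemize}
\item[($*$)] no positions $s<t$ agree on the vertex and on all counters used in $[s,t]$.
\end{itemize}
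Indeed, the walk from $s$ to $t$ could otherwise be repeated forever.

Let $L_0=n$ and $L_k=n(2B+2WL_{k-1}+1)^k$. We show that an interval using at most $k$ counters has at most $L_k$ positions. For $k=0$ this is ($*$). For $k>0$, assume the interval has more than $L_{k-1}$ positions. By induction, each of its subintervals with $L_{k-1}+1$ positions uses all $k$ counters. These counters are therefore bounded in absolute value by $B+WL_{k-1}$ on the whole interval, and ($*$) gives the claim. As $L_d$ is doubly exponential, termination is in $\EXPSPACE$.

Now let $D=\bot$, so that each test position uses exactly one counter. For a position $s$, let $\lambda(s)$ list the counters used at positions $\ge s$, in order of first use. Suppose that $v(s)=v(t)$ and $\lambda(s)=\lambda(t)=(j_1,\dots,j_r)$, and that $x(s)$ and $x(t)$ agree on $j_1,\dots,j_{m-1}$ for some $m\le r$. We claim that
\[
|x_{j_m}(s)-x_{j_m}(t)|\le B .
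\]
Suppose, by symmetry, that $x_{j_m}(s)>x_{j_m}(t)+B$. Let $u\ge t$ be the first position from $t$ on that uses $j_m$. Follow the run up to $s$, and then follow the walk from $t$ to $u$. Before its end, this walk uses only $j_1,\dots,j_{m-1}$, whose values are unchanged. At its end $x_{j_m}>B$, which is safe. We have built a run with $x_{j_m}>B$, a contradiction.

So, for a fixed vertex and list, each listed counter takes at most $B+1$ values once the preceding ones are fixed. By ($*$), different positions cannot agree on the vertex, the list and all the listed values. The run therefore has at most $n(d+1)^d(B+1)^d$ positions, which is singly exponential.
\end{proof}

\begin{prop}\label{prop:conjhard}
With unary labels, termination is $\PSPACE$-hard for $C=\bigwedge_ix_i<0$ and $\EXPSPACE$-hard for $C=\bigwedge_ix_i\ne0$.
\end{prop}

\begin{proof}
A \emph{program} is a finite graph whose edges either add a vector to integer counters, initially zero, or test an equality $a=c$. Numbers are in unary. There are no disequality tests.

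\emph{Inequalities.} Termination is $\PSPACE$-hard for programs whose counters stay in $\{0,1\}$, since these simulate deterministic linear bounded automata. Store each counter $a$ as the pair $(a-2,-a-1)$, whose entries lie in $\{-2,-1\}$. To test $a=1$, add $1$ to the first entry, visit a new test vertex, and subtract $1$ again. The vector at the test is safe exactly when $a=1$. For $a=0$ use the second entry. Finally give every vertex of the program an edge to a common test vertex with a loop, where the configuration is always forbidden. This ensures that all vertices have outgoing edges, and preserves termination.

\emph{Disequalities.} Here any program can be simulated. Store $a$ as $2a+1$. To test $a=c$, subtract $2c+1$, visit a new test vertex, and add it back. The other counters are odd, so the vector at the test is safe exactly when $a=c$. Outgoing edges are supplied as before. It remains to show that termination of programs is $\EXPSPACE$-hard.

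Put $N_k=2^{2^k}$, and take auxiliary counters $u_k,v_k,t_k$ for each level $k$. Write $e_a$ for the unit vector of counter $a$. The instruction $\mathrm{add}(Z)$ adds any one vector of the finite set $Z$, and $\mathbf{loop}$ repeats its body any number of times. Define
\begin{align*}
\mathrm{Rep}_0(Z)&:\ \ \mathrm{add}(Z);\ \mathrm{add}(Z)\\
\mathrm{Range}_k(a)&:\ \ \mathrm{Rep}_k(\{0,e_{t_k}-e_a\});\ a=0?;\ \mathrm{Rep}_k(\{0,e_a-e_{t_k}\});\ t_k=0?\\
\mathrm{For}_k(a)\{P\}&:\ \ \mathbf{loop}\,\{a:=a+1;\ \mathrm{Range}_k(a);\ P\};\ \mathrm{Rep}_k(\{-e_a\});\ a=0?\\
\mathrm{Rep}_{k+1}(Z)&:\ \ \mathrm{For}_k(u_k)\{\mathrm{For}_k(v_k)\{\mathrm{add}(Z)\}\}.
\end{align*}
We claim the following, when the auxiliary counters of levels below $k$ are zero initially and are not affected by $Z$. The procedure $\mathrm{Rep}_k(Z)$ has no infinite execution, and the effects of its complete executions are exactly the sums of $N_k$ elements of $Z$.

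This is clear for $k=0$. Assume it for $k$, and let $t_k=0$. Then $\mathrm{Range}_k(a)$ can be completed exactly when $0\le a\le N_k$, and it then restores all counters. Hence $\mathrm{For}_k(a)\{P\}$, started with $a=0$, enters $P$ at most $N_k$ times. It can be completed exactly after $N_k$ iterations, and it then restores $a=0$. As $N_{k+1}=N_k^2$, the claim follows for $k+1$.

It is $\EXPSPACE$-hard to decide whether a deterministic counter machine halts within $N_m$ steps, for $m$ in unary~\cite{FMR68}. Before each step of the machine, increment a clock and call $\mathrm{Range}_m$ on it. Increments and zero branches are simulated directly. A decrementing branch is simulated by $a:=a-1;\ \mathrm{Range}_m(a)$, which can be completed exactly when $a$ was positive. The halting state receives a loop. The resulting program has an infinite execution if and only if the machine halts within $N_m$ steps.

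To obtain polynomial size, keep only one copy of each $\mathrm{Rep}_k$, with a further counter $r_k$. The $c$-th call site adds $c$ to $r_k$ before entering it. Tests $r_k=c$ then select the set $Z$ and the return point, where $c$ is subtracted. This is sound because $\mathrm{Rep}_k$ calls only $\mathrm{Rep}_{k-1}$, with a set $Z$ that depends only on the call site.
\end{proof}

\subsection{Disjunctions}

With equalities, a counter can jump over zero, so a run cannot be extended merely by repeating a walk that increases absolute values. We show that it is enough to repeat such a walk from a suitable later position.

\begin{prop}\label{prop:ack}
Suppose that $C=\bigvee_{i\in I}x_i<0\ \vee\ D$, where $D$ is a monotone function of the equalities $x_j=0$ with $j\notin I$. Then termination is in $\ACK$.
\end{prop}

\begin{proof}
The form of $C$ gives the following property. Let $x$ and $y$ be safe. Suppose that, for each $i$, either $z_i=x_i$, or $z_i$ and $y_i$ are nonzero and have the same sign. Then $z$ is safe.

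Fix a run of a terminating system. Write $|x|$ for the vector of absolute values. For $J\subseteq\{1,\dots,d\}$ and test positions $s,t$, write $s\equiv_Jt$ if they have the same vertex, the same signs in $\{-,0,+\}^d$, and the same values on $J$. Call $(s,t)$ a \emph{$J$-pair} if moreover $s<t$ and $|x(s)|\le|x(t)|$.

\emph{Claim: if $(s,t)$ is a $J$-pair and $u\equiv_Js$, then $|x_j(u)|\le Wt$ for some $j\notin J$.}

Otherwise follow the run up to $u$, and then repeat the walk from $s$ to $t$ forever. After $m$ rounds and $r\le t-s$ further steps, the vector is
\[
z=x(u)+m\bigl(x(t)-x(s)\bigr)+\bigl(x(s+r)-x(s)\bigr).
\]
On $J$ it agrees with $x(s+r)$. For $j\notin J$, the second term is zero or has the sign of $x_j(u)$, and the third has absolute value at most $Wt<|x_j(u)|$. So $z_j$ has the sign of $x_j(u)$. If $s+r$ is a test position, then $z$ is safe by the property above. We obtain an infinite run, which proves the claim.

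For a test position $u$, let $\tau_J(u)$ be the least $t$ such that the $\equiv_J$-class of $u$ contains a $J$-pair $(s,t)$, or $\infty$ if there is none. It depends only on that class. Put $J_0=\emptyset$. As long as $\tau_{J_m}(u)\le u$, use the claim to choose $j_{m+1}\notin J_m$ with
\[
\delta_{m+1}:=W\tau_{J_m}(u)-|x_{j_{m+1}}(u)|\ge0,
\]
and put $J_{m+1}=J_m\cup\{j_{m+1}\}$. This stops at some $r\le d$, with $\tau_{J_r}(u)>u$. The \emph{colour} of $u$ consists of its vertex, its signs and the list $(j_1,\dots,j_r)$. Put
\[
y(u)=\bigl(|x(u)|,\delta_1,\dots,\delta_r,0,\dots,0\bigr)\in\N^{2d}.
\]

Suppose that $u<u'$ have the same colour and $y(u)\le y(u')$. We have $u\equiv_{J_0}u'$. If $u\equiv_{J_m}u'$ with $m<r$, then $\tau_{J_m}(u)=\tau_{J_m}(u')$. Comparing both $|x_{j_{m+1}}|$ and $\delta_{m+1}$ shows that $x_{j_{m+1}}(u)=x_{j_{m+1}}(u')$, so $u\equiv_{J_{m+1}}u'$. By induction $(u,u')$ is a $J_r$-pair. This contradicts $\tau_{J_r}(u')>u'$.

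There are at most $c=n3^d(d+1)^d$ colours. Append to $y(u)$ the pair $(a,c-a)$, where $a$ is the number of its colour. The test positions now give a bad sequence in $\N^{2d+2}$. The $k$-th test position, counting from $0$, is less than $(k+1)(n+1)$, so the $k$-th vector has norm at most $(B+c)(k+1)$. By (R4), the run has Ackermannian length.
\end{proof}

\begin{prop}\label{prop:disjhard}
With unary labels, termination is $\EXPSPACE$-hard for disjunctions of order atoms and $\ACK$-hard for disjunctions of equalities.
\end{prop}

\begin{proof}
A VASS with labels in $\{-1,0,1\}^d$ is simulated by making all its states test vertices, with $C=\bigvee_ix_i<0$ or with $C=\bigvee_ix_i=-1$. To ensure outgoing edges, join every state to a \emph{drain}: a test vertex whose only edge is a loop decrementing one counter. No infinite run enters the drain. The first claim follows from (R1).

For the second, take a VASS $V$ with such labels, and ask whether $(q_0,0)$ reaches $(q_f,0)$. By (R3) this problem is $\ACK$-hard, and we can compute, primitive recursively, a number $k$ such that runs of length at most $F_k(k)$ suffice. We add a budget, using the weak computers of Mayr and Meyer~\cite{MM81}. With new counters $b,b',c_1,\dots,c_k$, let $P_0$ increment $b$, and let $P_{j+1}$ be
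\[
\mathbf{loop}\{b{-}{-};\,b'{+}{+};\,c_{j+1}{+}{+}\};\quad
\mathbf{loop}\{b'{-}{-};\,b{+}{+}\};\quad
c_{j+1}{+}{+};\quad
\mathbf{loop}\{c_{j+1}{-}{-};\,P_j\}.
\]
Each loop decrements a counter that its body does not increment, so $P_j$ has no infinite run over $\N$. By induction, some run of $P_j$ changes $b$ to $F_j(b)$ and leaves $b',c_1,\dots,c_j$ at zero.

Let $V'$ start with $b=k$, run $P_k$, and then run $V$ while decrementing $b$ at each step. It has no infinite run. It can reach $q_f$ with the counters of $V$ at zero if and only if the given instance is positive.

Simulate $V'$ with $C=\bigvee_ix_i=-1$. Add a test vertex $f$, an edge from $q_f$ to $f$ that subtracts $2$ from every counter of $V$, and a loop on $f$ that subtracts $1$ from each of them. A counter that had value $0$ at $q_f$ jumps over $-1$ and never returns to it. A counter that had a positive value eventually equals $-1$. So there is an infinite run exactly when the instance is positive.
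\end{proof}

\subsection{Undecidability}

\begin{prop}\label{prop:undec}
Termination is undecidable for unary labels and the constraint $C=(x=0)\oplus(y=0)\oplus(s=0)$.
\end{prop}

\begin{proof}
We simulate a deterministic machine with two counters $a,b$. Between instructions, the system is at a non-test vertex with $x=2a+1$, $y=2b+1$ and $s=1$. For the branch $a\ne0$, subtract $1$ from $x$, visit a test vertex, and restore $x$. There $C$ holds exactly when $a=0$. For the branch $a=0$, do the same with both $x$ and $s$. There $C$ holds exactly when $a\ne0$. Tests on $b$ are symmetric. The halting instruction subtracts $1$ from $s$ and enters a test vertex with a loop, where $C$ holds. The system terminates if and only if the machine halts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness for $\PT$ comes from $\CTL$. The other bounds for the $\PT$ and $\DDP$ entries are Corollary~\ref{cor:low} and Proposition~\ref{prop:ddp}. For the remaining entries, $K$ is signed, and Lemmas~\ref{lem:exists} and~\ref{lem:transl} leave only termination to consider.

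In a conjunction, an equality splits into two order atoms. Proposition~\ref{prop:conj} thus covers all conjunctions, with $D=\bot$ if there are no disequalities. With $I=\emptyset$, it also covers monotone combinations of disequalities. Proposition~\ref{prop:conjhard} gives the matching lower bounds.

In a disjunction, a disequality splits into two order atoms. Lemma~\ref{lem:vass} thus covers the disjunctions without equalities. Proposition~\ref{prop:ack} covers all disjunctions and, with $I=\emptyset$, monotone combinations of equalities. Proposition~\ref{prop:disjhard} gives the matching lower bounds.

In types $\{\oplus\}$ and $\{\wedge,\neg\}$, any relation expresses equality, and parity is available. In type $\{\wedge,\vee\}$, if $O$ contains an order relation or both $=$ and $\ne$, then $x=0$ and $x\ne0$ are both expressible. In all these cases we can write the constraint of Proposition~\ref{prop:undec}.
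\end{proof}

\section{Bounding the number of atoms}\label{sec:atoms}

The third counter in Proposition~\ref{prop:undec} only selects which test is performed. Without it, the problem becomes decidable.

\begin{prop}\label{prop:two}
Termination is $\PSPACE$-complete for systems whose constraint is a Boolean combination of two atoms.
\end{prop}

\begin{proof}
We may assume that $d=2$ and that safety depends only on the signs of $x_1$ and $x_2$. It suffices to bound the counters of a terminating system by an exponential. By Lemma~\ref{lem:exists}, there is an exponential $L$ with the following property: if a vertex carries a nonempty closed walk with effect in a given closed quadrant, then it carries one of length at most $L$.

Consider an interval of a run that stays in one strongly connected component and starts at a position $s$ with $\|x(s)\|_\infty\le r$. Put $H=r+(n+1+L)W$.

We first show that $\min(|x_1|,|x_2|)\le H$ on the interval. Suppose that both values exceed $H$ at position $u$. Then $u>n$, and some test position in $[u-n,u]$ has the same signs as $u$. So the open quadrant containing $x(u)$ is safe. Take a path of length less than $n$ from $v(u)$ to $v(s)$, followed by the walk from $s$ to $u$. This is a closed walk at $v(u)$ whose effect has the signs of $x(u)$, because $H\ge r+nW$. Hence $v(u)$ carries a nonempty closed walk of length at most $L$ with effect in the closure of that quadrant. As $H\ge LW$, repeating it from $u$ never leaves the open quadrant. This contradicts termination.

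Next suppose that $|x_1(u)|>H+n(2H+1)W$ for some $u$ in the interval. Let $u_0$ be the last position before $u$ with $|x_1|\le H$. On $(u_0,u]$ the sign of $x_1$ is constant, and $|x_2|\le H$. For $0\le j\le n(2H+1)$, take the first position after $u_0$ where $|x_1|>H+jW$. These positions are distinct, and two of them agree on the vertex and on $x_2$. Repeating the walk between them moves $x_1$ away from zero and reproduces the same signs forever. This is again a contradiction. The same holds for $x_2$.

So the norm is at most $H+n(2H+1)W+W\le5nWH$ on the interval and at the position following it. A run passes through at most $n$ components, which gives an exponential bound.

For hardness, take an instance of (R5) with $M$ configurations. Represent the value $a$ after $t$ steps by
\[
x_1=Ma+M-1-t,\qquad x_2=M(b-a).
\]
Make all states test vertices, with $C=(x_1<0\vee x_2<0)$, and add a drain as in Proposition~\ref{prop:disjhard}. Safety implies $0\le a\le b$, and is equivalent to it for $t<M$. Since $x_1+x_2$ decreases at each step, the simulation has no infinite run. Add an edge labelled $(0,-Mb)$ from $q_f$ to a test vertex with a zero loop. It can be taken exactly when $a=0$. A shortest witnessing run has fewer than $M$ steps, so the system has an infinite run if and only if the instance is positive.
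\end{proof}

Theorem~\ref{thm:atoms} now follows from Theorem~\ref{thm:main} for $m=1$, from Proposition~\ref{prop:two} for $m=2$, and from Proposition~\ref{prop:undec} for $m\ge3$, together with Lemmas~\ref{lem:exists} and~\ref{lem:transl}.

\section{Conclusion}

Model checking $\CCTL_\pm$ is $\DDP$-complete, so subtraction adds nothing to the cost of binary coefficients when there is a single comparison. For several comparisons, the table of Theorem~\ref{thm:main} gives the complexity for every choice of connectives and relations. All bounds above $\DDP$ in that table already hold for one modality $\AF_C$ with coefficients $\pm1$.

We have not determined the complexity for two atoms with coefficients $\pm1$, where Proposition~\ref{prop:two} gives only membership in $\PSPACE$. Nor do we classify, one by one, the fixed Boolean combinations of three or more atoms. The questions of~\cite{LMP13} on the relative succinctness of the fragments are not addressed here.

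\end{document}
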